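\documentclass[prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{Black shells, gravitating atmospheres and the species problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the thermal atmosphere of a static black shell when the atmosphere is a source of Einstein's equations. The shell is a mirror without internal degrees of freedom, so that its surface stress is a pure tension.

The junction conditions then fix the cutoff. For every equation of state with $0<p\le\rho$ that is dilute away from the shell, we prove that the mirror has exactly one equilibrium position. It lies next to a stable light ring created by the atmosphere.

At the Hawking temperature the entropy of the atmosphere is $A/4$, with an error bound that is uniform in the equation of state. For $n$ free species of any masses and spins, the relative error at small $n/A$ is at most $8(n/2880A)^{1/4}$. This removes the factor $8/5$ found by Zurek and Page and by 't Hooft, and it turns the brick wall cutoff into a prediction.

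In the planar limit we derive the same entropy with vacuum polarization included, provided that a static semiclassical solution exists.
\end{abstract}
\maketitle

\section{Introduction}

The laws of black hole mechanics become laws of thermodynamics once a black hole of mass $M$ is given the entropy and the temperature \cite{Bek,Haw}
\[
S_{BH}=\frac{A}{4},\qquad T_H=\frac{\kappa}{2\pi}.
\]
Here $r_s=2M$, $A=4\pi r_s^2$ and $\kappa=1/4M$, in Planck units.

In statistical physics an entropy counts states. In the brick wall model of 't Hooft \cite{tH85}, these are the states of the quantum fields outside a mirror placed at a proper altitude $\alpha$ above the horizon. Mukohyama and Israel \cite{MI} identified this atmosphere as a thermal excitation of the Boulware state around a body without a horizon. For massless fields at the temperature $T_H$,
\begin{equation}
S=\frac{nA}{360\pi\alpha^2},
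\label{brick}
\end{equation}
where $n$ counts each bosonic polarization as $1$ and each fermionic one as $7/8$. Two difficulties are well known \cite{FF}:
\begin{enumerate}
\item Nothing in the model determines $\alpha$.
\item The entropy (\ref{brick}) depends on the field content, and $S_{BH}$ does not. This is the species problem.
\end{enumerate}

Rojas and Arenas \cite{RA} treated the mirror as a thin black shell and proposed that the equations of the shell should explain the cutoff. They obtained $S_{BH}$ for a scalar field together with a Dirac field, and suggested that the result holds for any number of fields. Their altitude has the form $\alpha=\sqrt{n/90\pi}$, but it is found by equating (\ref{brick}) with $S_{BH}$. The coefficient $1/4$ is therefore an input.

Other approaches give partial answers. The divergence of (\ref{brick}) can be absorbed in Newton's constant \cite{SU,Jac}. A cutoff proportional to $\sqrt n$ removes the dependence on $n$ up to a factor of order one \cite{DS}, and a recent interacting brick wall model also leaves such a factor undetermined \cite{Ter}. Pretorius, Vollick and Israel \cite{PVI} obtained $A/4$ for the material of a shell, leaving out the entropy of the atmosphere; see also \cite{Opp,ALQ}. Riojas and Strassler \cite{RS,Rio} obtained $A/4$ with matter on an extended photon sphere, for a special family of equations of state.

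The closest work is that of Zurek and Page \cite{ZP} and of 't Hooft \cite{tH97}, who let the atmosphere gravitate. For $p=\gamma\rho$ and large mass they found
\begin{equation}
S=\frac{1+\gamma}{1+7\gamma}\,A .
\label{ZPH}
\end{equation}
This no longer depends on $n$, but it depends on the equation of state, and for radiation it is $\frac85S_{BH}$. Their spacetime also contains a naked singularity of negative mass. Such singularities are generic for equilibrium equations of state \cite{AS20}, and it has been proposed to assign an entropy to them \cite{AS11,KA}.

In this paper we keep both the mirror and the gravity of the atmosphere, and we require the mirror to bear the load. In Section~\ref{sec:model} we set out the equation of state, the field equations and the junction conditions.

In Section~\ref{sec:shell} we show that these conditions determine the position of the mirror, and we calculate the entropy outside it. The longer estimates are proved in the appendices.

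Section~\ref{sec:species} is devoted to the species problem. At the Hawking temperature, and without adjusting the cutoff, the entropies of the species add up to
\[
\sum_i S_i=S_{BH}\,[1+O(\varepsilon)],\qquad \varepsilon\le\left(\frac{n}{2880A}\right)^{1/4}.
\]
The same leading value holds for interacting matter. This is a theorem within the local thermal description used in \cite{RA,ZP,tH97}. The extension to the full quantum stress tensor, at the end of that section, rests on further hypotheses that we state there.

\section{What holds up a thermal atmosphere?}
\label{sec:model}

We consider a static, spherically symmetric spacetime
\begin{equation}
ds^2=-N(z)^2dt^2+dz^2+r(z)^2d\Omega^2 .
\label{metric}
\end{equation}
It consists of an empty interior, a reflecting shell of areal radius $R$, and an atmosphere outside the shell. We write $f=N^2$ and introduce the affine parameter $\lambda$ of radial light rays by $d\lambda=N\,dz$. A prime denotes $d/dz$ and a dot denotes $d/d\lambda$.

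\subsection{The equation of state}

The atmosphere has temperature $T$ at infinity and vanishing chemical potentials. Its local temperature is $\theta=T/N$ \cite{TE}. The number of fields, their masses, their spins and their interactions enter only through the pressure $p(\theta)$. The entropy density and the energy density are
\begin{equation}
s=\frac{dp}{d\theta},\qquad \rho=\theta s-p .
\end{equation}
We assume that $p$ is twice continuously differentiable for $\theta>0$ and that
\begin{equation}
0<p\le\rho .
\label{DEC}
\end{equation}
The second inequality is the dominant energy condition. It is equivalent to saying that $p/\theta^2$ is nondecreasing. In particular, $p$ increases from $0$ to $\infty$.

\subsection{The field equations}

We use the variables
\begin{equation}
w=r',\qquad u=Nrw,\qquad Q=r^2N'-u,\qquad g=8\pi pr^2 .
\end{equation}
The sum $m_K=Q+u=r^2N'$ is the Komar mass. Einstein's equations take the form (Appendix~\ref{app:eq})
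\begin{align}
\dot r&=\frac{u}{fr}, & \dot f&=\frac{2m_K}{r^2},
\label{rf}\\
\dot u&=1-4\pi r^2(\rho-p), & \dot Q&=8\pi r^2(\rho+p)-1,
\label{uQ}
\end{align}
with the constraint
\begin{equation}
u\,(3u+2Q)=u\,(u+2m_K)=fr^2(1+g).
\label{con}
\end{equation}
We shall also need three consequences:
\begin{equation}
\ddot r=-\frac{4\pi r(\rho+p)}{f},\qquad
\frac{d}{d\lambda}\frac{f}{r^2}=\frac{2Q}{r^4},\qquad
-r\,\frac{d(w^2)}{dr}=w^2-1+8\pi\rho r^2 .
\label{aux}
\end{equation}
By the second of them, the zeros of $Q$ are the circular light orbits.

\subsection{The junction conditions}

Let $\sigma$ and $P$ be the surface energy density and the surface pressure of the shell. For a flat interior, Israel's junction conditions \cite{Isr} are
\begin{equation}
4\pi R\,\sigma=1-w,\qquad 8\pi NR^2(\sigma+P)=h,\qquad h\equiv Q+Nr,
\label{junction}
\end{equation}
where $w$ and $h$ are evaluated just outside the shell.

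The shell obeys the null energy condition when $h\ge0$. If it is made of thermal matter with vanishing chemical potential, Euler's relation gives it the entropy $S_{\rm shell}=h/2T$.

The mirror of the brick wall model has no states of its own and carries no particles. Its action is proportional to its world volume, so that $P=-\sigma$. We reserve the word \emph{mirror} for such a shell. It can stand only where
\begin{equation}
h=0 .
\label{mirror}
\end{equation}
This is the condition that will determine the cutoff. The link between shells of pure tension and photon spheres is known in vacuum backgrounds; see \cite{Rio}.

\section{The black shell in equilibrium with its atmosphere}
\label{sec:shell}

\subsection{Boundary data}

We enclose the system in a cavity of radius $b\,r_s$, with $b>1$ fixed. The metric outside the cavity is Schwarzschild with mass $M$. As usual, the container has no surface energy and only withstands the pressure.

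In intermediate formulas we measure lengths in units of $r_s$, and $\rho$ and $p$ in units of $r_s^{-2}$. We choose $\lambda=b$ at the container. There
\begin{equation}
r=b,\qquad f=1-\frac1b,\qquad u=b-1,\qquad Q=\frac32-b+\eta,\qquad \eta=4\pi b^3p\big|_{\lambda=b},
\label{data}
\end{equation}
where the value of $Q$ follows from (\ref{con}). These data determine the solution, which we continue inward for as long as it exists with $f,r>0$. Since $\ddot r<0$ and $\dot r(b)=1$, we have everywhere
\begin{equation}
\dot r\ge1,\qquad 0<r\le\lambda,\qquad u>0,\qquad w>0 .
\label{basic}
\end{equation}

The equation of state defines a temperature $\theta_*$ and a dimensionless number $\varepsilon$. In Planck units,
\begin{equation}
A\,p(\theta_*)=2,\qquad \varepsilon=\frac{T}{\theta_*}.
\label{eps}
\end{equation}
Thus $\varepsilon$ is the value of $N$ at which the pressure becomes comparable with the curvature $r_s^{-2}$. It is small when the atmosphere is dilute away from the shell. We put
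\begin{equation}
\delta=16\,b^4\varepsilon^2\left(1+2\ln\frac1\varepsilon\right).
\end{equation}
From now on $\varepsilon\le\varepsilon_0$. The threshold $\varepsilon_0$ and all constants implied by $O(\cdot)$ depend on $b$ only, and not on the equation of state.

\subsection{The entropy balance}

We define
\begin{equation}
e(\lambda)=\int_\lambda^b8\pi r^2(\rho+p)\,d\lambda,\qquad
v(\lambda)=\int_\lambda^b4\pi r^2(\rho-p)\,d\lambda .
\end{equation}
By (\ref{DEC}), $0\le v\le e/2$. Since $s\,dz=(\rho+p)\,d\lambda/T$, the atmosphere outside a shell placed at $\lambda$ has the entropy $S=e/2T$. Equivalently,
\begin{equation}
\frac{S}{S_T}=2e,\qquad S_T\equiv\frac{M}{2T}=\frac{T_H}{T}\,S_{BH}.
\label{ratio}
\end{equation}

Integrating (\ref{uQ}) with the data (\ref{data}), we obtain
\begin{equation}
u=\lambda-1+v,\qquad Q=\frac32-\lambda+\eta-e .
\label{first}
\end{equation}
The second relation can be written as
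\begin{equation}
e+h=\frac32-\lambda+Nr+\eta .
\label{balance}
\end{equation}
This identity is exact. The term $e$ belongs to the atmosphere and the term $h$ to the shell. If a mirror stands at a point with $\lambda\approx1$ and $N\approx0$, then $e\approx1/2$ and $S\approx S_T$. It remains to prove that such a point exists and that there is no other.

\subsection{Conditions on the position of the shell}
\label{sec:unique}

At a zero of $h$ we have $Q=-Nr$, and (\ref{con}) becomes
\begin{equation}
3w^2-2w=1+g .
\label{wzero}
\end{equation}
Hence $w>1$. From (\ref{rf}), $d(Nr)/d\lambda=(2u+Q)/Nr$, which equals $2w-1$ at this point. Therefore
\begin{equation}
\dot h=8\pi r^2(\rho+p)+2(w-1)>0\qquad\text{wherever }h=0 .
\label{cross}
\end{equation}
So $h$ has at most one zero. If it has one, $h$ is positive outside it and negative inside it.

We also note that
\begin{equation}
m_K>0\qquad\text{wherever }h\ge0 .
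\label{komar}
\end{equation}
For $w>1$ this follows from $m_K=h+Nr(w-1)$. For $w\le1$ it follows from (\ref{con}), written as $1+g=w^2+2w\,m_K/Nr$. Consequently $N$ decreases inward, and $\theta$ increases inward, for as long as $h\ge0$.

\subsection{The atmosphere near the gravitational radius}

Two facts are proved in Appendix~\ref{app:est}.
\begin{enumerate}
\item[(a)] The solution reaches a point $\lambda_1$ at which $N=\varepsilon$. There
\begin{equation}
e_1\le\delta,\qquad \lambda_1=1+O(\delta),\qquad r_1=1+O(\delta),\qquad Q_1=\tfrac12+O(\delta).
\label{match}
\end{equation}
Also $\eta=O(\delta)$.
\item[(b)] The solution continues, without a horizon or a singularity, to a point $\lambda_w<\lambda_1$ at which $h=0$. On $[\lambda_w,\lambda_1]$ we have $g\ge1$.
\end{enumerate}

We now bound the affine thickness $\Delta=\lambda_1-\lambda_w$ of this layer. In the layer $N\le\varepsilon$ and $r\le r_1$. Moreover, by (\ref{DEC}) and (b),
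\begin{equation}
\dot Q\ge2g-1\ge1 .
\label{Qdot}
\end{equation}
Thus $Q$ increases from $Q_w=-N_wR$ to $Q_1$. It vanishes exactly once in the layer, at a minimum of $f/r^2$, which is a stable light ring.

Let $\lambda_2$ be the point of the layer at which $Q=\varepsilon$. On $[\lambda_2,\lambda_1]$, the positive function $f/r^2$ has slope at least $2\varepsilon/r_1^4$ by (\ref{aux}), and its final value is $\varepsilon^2/r_1^2$. Hence $\lambda_1-\lambda_2\le r_1^2\varepsilon/2$. On $[\lambda_w,\lambda_2]$, (\ref{Qdot}) gives $\lambda_2-\lambda_w\le\varepsilon+N_wR\le\varepsilon(1+r_1)$. Adding the two bounds,
\begin{equation}
0<\Delta\le\frac52\,\varepsilon+O(\delta).
\label{thick}
\end{equation}

\subsection{The entropy of the atmosphere}

Setting $h=0$ in (\ref{balance}) and using (\ref{match}), we find
\begin{equation}
e(\lambda_w)=\frac12+\Delta+N_wR+O(\delta).
\end{equation}
The sum $\Delta+N_wR$ lies between $0$ and $\frac72\varepsilon+O(\delta)$. Together with (\ref{ratio}) and Section~\ref{sec:unique}, this proves our main result.

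\medskip
\emph{For each $b>1$ there are constants $\varepsilon_0>0$ and $C$ with the following property. Let the equation of state satisfy (\ref{DEC}), and let $M$ and $T$ be such that $\varepsilon\le\varepsilon_0$. Then a mirror with a flat interior has exactly one equilibrium position. The resulting spacetime has a regular center and no horizon, and the entropy of its atmosphere satisfies}
\begin{equation}
-C\varepsilon^2\ln\frac1\varepsilon\;\le\;\frac{T}{T_H}\,\frac{S}{S_{BH}}-1\;\le\;8\varepsilon .
\label{main}
\end{equation}
\emph{No shell with a flat interior that obeys the null energy condition supports an atmosphere of larger entropy at the same $M$ and $T$.}
\medskip

The last statement holds because $h\ge0$ implies $\lambda\ge\lambda_w$, and $e$ decreases outward. The mirror is thus selected in two ways. It is the shell that has no states of its own, and it is the shell that leaves the most entropy to the atmosphere.

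The surface energy is also determined. From (\ref{junction}) and (\ref{wzero}),
\begin{equation}
\sigma=-\frac{\sqrt{1+6\pi R^2p_w}-1}{6\pi R}.
\label{sigma}
\end{equation}

\subsection{The sign of the surface energy}
\label{sec:sign}

The value (\ref{sigma}) is negative. With a flat interior this cannot be avoided, as we now show.

Suppose that $\sigma\ge0$, so that $w\le1$ at the shell. By (\ref{aux}), the inequality $w>1$ persists inward, so the shell lies outside $\lambda_w$. If it lies outside $\lambda_1$, then $e\le\delta$. In the layer, $w$ increases inward because $g\ge1$, and (\ref{E1}) gives
\begin{equation}
8\pi r^2(\rho+p)\le16\pi\rho r^2=2(1-w^2)-4Nr\dot w\le2-4\varepsilon r_1\dot w .
\end{equation}
Integration yields $e\le\delta+2\Delta+4\varepsilon r_1\le9\varepsilon+O(\delta)$. In both cases
\begin{equation}
S\le20\,\varepsilon\,S_T .
\label{nogo}
\end{equation}
In this description, a static shell of nonnegative energy around a flat interior holds only a vanishing fraction of $S_T$ in its atmosphere.

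A positive tension becomes possible if the interior is an anti-de Sitter vacuum of curvature radius $L$, as in the black shells of Danielsson, Dibitetto and Giri \cite{DDG}. With $w_-=\sqrt{1+r^2/L^2}$, the junction conditions are
\begin{equation}
4\pi R\,\sigma=w_--w,\qquad 8\pi NR^2(\sigma+P)=h_L,\qquad h_L\equiv Q+\frac{Nr}{w_-}.
\label{junctionL}
\end{equation}
In the layer, $Q$, $N$ and $r/w_-$ all increase outward. Since $h_L(\lambda_w)<0<h_L(\lambda_1)$, the function $h_L$ has exactly one zero there, and $Q<0$ at that zero. By (\ref{first}) and (\ref{match}), $e$ then lies between $\frac12-O(\delta)$ and $e(\lambda_w)$. So (\ref{main}) holds for this mirror as well, for every $L$.

The ratio $w/r$ in the layer is largest at $\lambda_w$, and $w_-/r>1/L$. The tension is therefore positive if $L\le(r/w)_{\lambda_w}$. The mirror is then an ordinary domain wall, and every source inside the cavity obeys the null energy condition.

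\subsection{The cutoff for massless fields}

For massless fields, $p=\rho/3=n\pi^2\theta^4/90$. Then
\begin{equation}
\varepsilon^4=\frac{n}{2880A}\left(\frac{T}{T_H}\right)^4,\qquad g=\frac{4\varepsilon^4r^2}{f^2},\qquad v=\frac e4,\qquad \dot e=-4g .
\label{rad}
\end{equation}
In the layer, $\lambda=1+O(\varepsilon)$ and $e\le\frac12+O(\varepsilon)$. By (\ref{first}), $3u+2Q=1-\frac54e+O(\varepsilon)$, which is bounded away from zero. Equations (\ref{rf}) and (\ref{con}) give $\dot r/r=(1+g)/(3u+2Q)$. Therefore
\begin{equation}
\ln\frac{r_1}{R}=\int_0^{1/2}\frac{de}{4-5e}+O(\varepsilon)=\frac15\ln\frac83+O(\varepsilon).
\end{equation}
At the mirror, $u=\frac18+O(\varepsilon)$, $Q=O(\varepsilon)$ and $f\le\varepsilon^2$. The constraint (\ref{con}) then gives
\begin{equation}
f_w=\frac{256}{3}\,\varepsilon^4R^4\,[1+O(\varepsilon)] .
\end{equation}

We define $\alpha=N_w/\kappa$. To leading order, this is the altitude at which the undisturbed Schwarzschild metric has the same redshift as the mirror. In Planck units, and up to relative errors $O(\varepsilon)$,
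\begin{equation}
R=\left(\frac38\right)^{1/5}r_s,\qquad
\alpha=\left(\frac83\right)^{1/10}\sqrt{\frac{n}{90\pi}}\left(\frac{T}{T_H}\right)^2,\qquad
\sigma=-\left(\frac83\right)^{2/5}\frac{1}{16\pi\alpha}.
\label{cutoff}
\end{equation}
The radius $R$ is smaller than $r_s$, but there is no horizon, since the mass function $r(1-w^2)/2$ is negative there. The area $A$ in (\ref{main}) is always $16\pi M^2$.

At $T=T_H$, the predicted altitude is about $1.10$ times the value that is usually imposed by hand. The tension does not depend on $M$, so the same mirror material serves for every large mass.

The derivation of $R$ and $\alpha$ applies equally to an anti-de Sitter interior. In that case $(r/w)_{\lambda_w}\approx4(3/8)^{2/5}\alpha\approx2.70\,\alpha$, and any $L\le2.6\,\alpha$ gives a positive tension for small $\varepsilon$.

\subsection{Comparison with the earlier solutions}

The large mass solution of 't Hooft provides an independent check. In terms of $Y=(r_s/r)^5$, equations (4.4) and (5.13)--(5.15) of \cite{tH97} state that
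\begin{equation}
f\propto\frac{Y^{6/5}}{Y-1},\qquad S=\frac{2A}{5}\int_1^\infty\frac{dY}{Y^2}.
\end{equation}
The function $f/r^2\propto Y^{8/5}/(Y-1)$ has its minimum at $Y=8/3$, in agreement with (\ref{cutoff}). The entropy outside this light ring is
\begin{equation}
\frac{2A}{5}\int_1^{8/3}\frac{dY}{Y^2}=\frac{2A}{5}\cdot\frac58=\frac A4 .
\end{equation}
The whole excess in (\ref{ZPH}) thus comes from the region inside the light ring. To leading order, this is the region in which a supporting shell would violate the null energy condition.

The balance (\ref{balance}) also connects our result with that of \cite{PVI}. For a thermal shell with a flat interior, placed anywhere in the layer, it gives $S+S_{\rm shell}=S_T\,[1+O(\varepsilon)]$. At $\lambda_1$ almost all of this entropy is in the shell. As the shell is placed deeper, the entropy passes to the atmosphere, and at $\lambda_w$ the transfer is complete.

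\section{The species problem}
\label{sec:species}

\subsection{Any number of fields}

We now set $T=T_H$. Consider free fields with arbitrary masses and spins, and let $n_i$ be the weight of species $i$, with $n=\sum_in_i$. Each species obeys
\begin{equation}
0<p_i\le\frac{\rho_i}{3},\qquad p_i\le\frac{n_i\pi^2\theta^4}{90}.
\end{equation}
So (\ref{DEC}) holds, and (\ref{eps}) gives $\theta_*^4\ge180/(\pi^2nA)$. Since $T_H^2=1/4\pi A$, it follows that $\varepsilon^4\le n/2880A$. For small $n/A$, (\ref{main}) becomes
\begin{equation}
\left|\frac{\sum_iS_i}{S_{BH}}-1\right|\le8\left(\frac{n}{2880A}\right)^{1/4}.
\label{species}
\end{equation}
The number of species may grow with the mass, provided that $n/A\to0$. For one solar mass and $n=100$, the right-hand side is below $2\times10^{-19}$.

The mechanism is simple. More species make a heavier atmosphere, and the light ring forms at a higher altitude. Each massless species keeps the share $n_i/n$ of a fixed total. For the two fields of \cite{RA}, taken to be a real scalar ($n_i=1$) and a massless Dirac field ($n_i=7/2$), the leading values are
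\begin{equation}
S_{\rm B}=\frac29\,S_{BH},\qquad S_{\rm F}=\frac79\,S_{BH}.
\end{equation}

For a general equation of state, (\ref{eps}) at $T=T_H$ gives
\begin{equation}
\varepsilon^2=\frac{p(\theta_*)}{8\pi\theta_*^2},
\end{equation}
and $\theta_*\to0$ as $M\to\infty$. Hence $S/S_{BH}\to1$ for every equation of state that satisfies (\ref{DEC}) and has $p/\theta^2\to0$ at low temperature. This includes interacting matter and infinite towers of species. No bound on the growth of $p$ at high temperature is needed.

\subsection{Vacuum polarization}
\label{sec:quantum}

The local description omits the stress of the ground state and the effects of finite wavelength. At the mirror, $\theta\alpha=T/2\pi T_H$. These omissions are therefore expected to be small for $T\gg T_H$, but not for $T=T_H$. Indeed, at $T_H$ the Boulware stress cancels the thermal stress away from the wall \cite{MI}. We now show that the value of the entropy does not rely on the local description.

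We work directly in the planar limit,
\begin{equation}
ds^2=-N(z)^2dt^2+dz^2+a(z)^2(dx^2+dy^2),
\end{equation}
with $N,a>0$ and the mirror at $z=0$. The fields outside the mirror may be those of any quantum field theory. We make three hypotheses.
\begin{enumerate}
\item The fields are in the Gibbs state of temperature $T$, and their renormalized free energy per unit coordinate area, $\varphi[N,a;T]$, exists and is differentiable. It includes the ground state energy, the tension of the mirror and the counterterms, apart from the Einstein term. The mirror has no other degrees of freedom. The counterterms are independent of $T$, so $-\partial\varphi/\partial T$ is the von Neumann entropy per unit area, $S/A$.
\item The metric solves the semiclassical Einstein equations, with the Newton constant measured at large distances. The energy density $\rho$ and the tangential pressure $p_t$ are defined by
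\begin{equation}
\delta\varphi=\int dz\,a^2\left(\rho\,\delta N-2Np_t\,\frac{\delta a}{a}\right).
\label{vary}
\end{equation}
The integral includes the terms concentrated on the mirror. It converges for constant rescalings of $N$ and $a$, with no surface term at $z=\infty$.
\item Behind the mirror there is a vacuum with $N/a$ constant, either flat or anti-de Sitter. Far outside, the metric approaches Rindler space: $a\to1$, $N'\to\kappa$ and $Na'\to0$.
\end{enumerate}

A rescaling of $t$, or of $x$ and $y$, is a change of coordinates. Therefore, for constant $c>0$,
\begin{equation}
\varphi[cN,a;cT]=c\,\varphi[N,a;T],\qquad \varphi[N,ca;T]=c^2\varphi[N,a;T].
\end{equation}
Differentiating at $c=1$ and using (\ref{vary}), we obtain
\begin{equation}
\int Na^2\rho\,dz=\varphi+\frac{TS}{A},\qquad \int Na^2p_t\,dz=-\varphi .
\end{equation}
The free energy, which contains the vacuum polarization, cancels in the sum:
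\begin{equation}
\int Na^2(\rho+p_t)\,dz=\frac{TS}{A}.
\label{GD}
\end{equation}

On the other hand, the planar Einstein equations give (Appendix~\ref{app:eq})
\begin{equation}
\left(a^2N'-Naa'\right)'=8\pi Na^2(\rho+p_t).
\label{planar}
\end{equation}
The quantity in parentheses is the scaling charge familiar from planar black holes \cite{BT,LLP}. Here it vanishes behind the mirror and tends to $\kappa$ at infinity. Integrating (\ref{planar}) and using (\ref{GD}), we find $\kappa=8\pi TS/A$, that is,
\begin{equation}
S=\frac{T_H}{T}\,\frac A4 .
\label{quantum}
\end{equation}
Under the three hypotheses this relation is exact.

Equation (\ref{GD}) also shows the limits of the cancellation found in \cite{MI}. For the ground state the integral vanishes. The negative Boulware contribution away from the mirror must therefore be balanced by a positive contribution at or near it. In the thermal state the integrated source is $TS/A$, however small the stress may be far from the mirror.

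\section{Summary and Discussion}

We have solved for a thermal atmosphere, its gravitational field and its supporting shell together. For a mirror without internal states, the junction conditions select a unique position. For every equation of state with $0<p\le\rho$ and small $\varepsilon$, the entropy outside that position is
\begin{equation}
S=\frac{T_H}{T}\,\frac A4\,[1+O(\varepsilon)],
\end{equation}
with the uniform bounds (\ref{main}). It is the largest entropy that a shell with a flat interior can support without violating the null energy condition.

At $T=T_H$ this answers both questions of the Introduction within the model. The cutoff is derived, and for massless fields it is given by (\ref{cutoff}). The entropy is independent of the species, with the coefficient $1/4$. In contrast with \cite{ZP,tH97}, the coefficient does not depend on the equation of state, and the naked singularity is replaced by a thin shell around a regular vacuum.

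The result has four limitations.
\begin{enumerate}
\item The temperature is an input, as it is in the brick wall model. Choosing $T=T_H$ fixes the tension of the mirror, and a different tension corresponds to a different ratio $T/T_H$. Mathur and Mehta \cite{MM} have argued on other grounds that extremely compact objects must have $T\approx T_H$.
\item The mirror needs either a negative surface energy or an interior of negative vacuum energy. We have not studied its stability or its formation.
\item Existence, uniqueness and the values (\ref{cutoff}) are proved in the local description. With the full quantum stress tensor, (\ref{quantum}) fixes the entropy of any solution that satisfies the hypotheses of Section~\ref{sec:quantum}. We have not proved that such a solution exists.
\item For massless fields at $T_H$, the curvature near the mirror is of order $1/n$. Einstein's equations are therefore reliable there only for large $n$.
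\end{enumerate}

\appendix

\section{The field equations and the junction conditions}
\label{app:eq}

For the metric (\ref{metric}), Einstein's equations are
\begin{align}
8\pi\rho&=\frac{1-r'^2}{r^2}-\frac{2r''}{r},
\label{E1}\\
8\pi p_r&=\frac{r'^2-1}{r^2}+\frac{2N'r'}{Nr},
\label{E2}\\
8\pi p_t&=\frac{N''}{N}+\frac{r''}{r}+\frac{N'r'}{Nr}.
\label{E3}
\end{align}
Differentiating the definitions of $u$ and $Q$, we obtain
\begin{equation}
u'=N-4\pi Nr^2(\rho-p_r),\qquad Q'=8\pi Nr^2(\rho+p_t)-N .
\label{uQz}
\end{equation}
For $p_r=p_t=p$ these are (\ref{uQ}). Equation (\ref{E2}) is the constraint (\ref{con}), and (\ref{rf}) restates the definitions.

The first relation in (\ref{aux}) is the sum of (\ref{E1}) and (\ref{E2}). The second follows from (\ref{rf}), and the third is (\ref{E1}). In the planar case the terms $1/r^2$ in (\ref{E1}) and (\ref{E2}) are absent, and the second equation of (\ref{uQz}) becomes (\ref{planar}).

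The constraint is preserved by the evolution. From $\theta=T/N$ we have
\begin{equation}
\dot p=-(\rho+p)\,\frac{\dot f}{2f}.
\label{hydro}
\end{equation}
Put $X=4\pi r^2(\rho-p)$. By (\ref{rf}), (\ref{uQ}) and (\ref{hydro}), both sides of (\ref{con}) have the derivative $2Q+4u(1+g)-2X(Q+u)$.

For a static shell, with brackets denoting the exterior value minus the interior value, the junction conditions are \cite{Isr}
\begin{equation}
4\pi\sigma=-\left[\frac{r'}{r}\right],\qquad 8\pi P=\left[\frac{N'}{N}+\frac{r'}{r}\right].
\end{equation}
Hence $8\pi NR^2(\sigma+P)=[Q]$. An anti-de Sitter interior has $r'=w_-$ and $N\propto w_-$, so that $Q=-Nr/w_-$ there. This gives (\ref{junctionL}), and $L\to\infty$ gives (\ref{junction}).

\section{Estimates for the atmosphere}
\label{app:est}

\subsection{The outer region}

We prove statement (a). Take $\varepsilon_0$ so small that $\varepsilon^2<1-1/b$ and $b^2\delta<1/16$. In our units $8\pi p(\theta_*)=4$. Since $p/\theta^2$ is nondecreasing,
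\begin{equation}
8\pi p\le\frac{4\varepsilon^2}{f}\qquad\text{for }f\ge\varepsilon^2 .
\label{pbound}
\end{equation}
In particular, $\eta=O(\varepsilon^2)$.

Consider an interval $[\lambda,b]$ on which $f\ge\varepsilon^2$ and $e\le1/4$. By (\ref{first}) and (\ref{rf}),
\begin{equation}
m_K=\frac12+\eta-e+v\ge\frac14,\qquad \dot f\ge\frac{1}{2b^2}.
\label{mK}
\end{equation}
Equation (\ref{hydro}) gives $\rho+p=-fr^2\dot p/m_K$. We integrate by parts and use (\ref{pbound}):
\begin{equation}
e\le4b^4\int_\lambda^b(-8\pi f\dot p)\,d\lambda
\le4b^4\left(4\varepsilon^2+\int_{\varepsilon^2}^1\frac{4\varepsilon^2}{f}\,df\right)=\delta .
\end{equation}
Since $\delta<1/4$, continuity shows that $e\le\delta$ for as long as $f\ge\varepsilon^2$. Also $\lambda=1+u-v>1-\delta/2$.

Next we bound $r$. For $\ell\ge\lambda$, (\ref{mK}) gives $\ell-\lambda\le2b^2f(\ell)$. With (\ref{aux}) and $r(\ell)\ge r(\lambda)$,
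\begin{equation}
0\le\lambda-r(\lambda)=\int_\lambda^b(\ell-\lambda)\,\frac{4\pi r(\rho+p)}{f}\,d\ell\le\frac{b^2\delta}{r(\lambda)} .
\end{equation}
Thus $r(\lambda-r)<1/16<\lambda^2/4$, and $r$ never equals $\lambda/2$. Since $r=\lambda$ at the container, we conclude that $r>\lambda/2>1/4$ and $\lambda-r\le4b^2\delta$.

All the variables therefore stay in a compact part of the domain of (\ref{rf}) and (\ref{uQ}), and the solution cannot break down while $f\ge\varepsilon^2$. As $\lambda$ is bounded below, the solution reaches a point $\lambda_1$ with $f=\varepsilon^2$.

At that point (\ref{con}) and (\ref{mK}) give $u_1\le2\varepsilon^2b^2(1+4b^2)$. Hence $\lambda_1=1+u_1-v_1=1+O(\delta)$, and the rest of (\ref{match}) follows from (\ref{first}) and the bound on $\lambda-r$. For small $\varepsilon_0$ we also have
\begin{equation}
Q_1>\varepsilon,\qquad h(\lambda_1)>0,\qquad g_1=4r_1^2\ge\frac72 .
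\end{equation}
By (\ref{cross}), $h>0$ on the whole of $[\lambda_1,b]$.

\subsection{The inner region}

We prove statement (b). Let $I=(\lambda_0,\lambda_1]$ be the largest interval on which the solution exists and $h>0$. By (\ref{basic}), $\lambda_0\ge0$. By (\ref{basic}) and (\ref{komar}), $r$ and $f$ decrease inward on $I$, to limits $r_0\ge0$ and $f_0\ge0$.

\emph{The bound $g\ge1$.} We write
\begin{equation}
g=8\pi T^2\,\frac{p}{\theta^2}\,\frac{r^2}{f}.
\end{equation}
The factor $p/\theta^2$ does not decrease inward on $I$. By (\ref{aux}), neither does $r^2/f$ while $Q\ge0$. So $g\ge7/2$ down to the first zero of $Q$, if there is one.

At that zero, (\ref{con}) gives $3w^2=1+g\ge9/2$. By (\ref{aux}), $w^2\ge3/2$ from there inward. Since $Q>-Nr$ on $I$, (\ref{con}) then implies
\begin{equation}
1+g>3w^2-2w\ge\frac92-\sqrt6>2 .
\end{equation}
Thus $g\ge1$ on $I$.

\emph{The radius does not vanish.} Suppose that $r_0=0$, so that $\tau=-\ln r\to\infty$. By (\ref{aux}) and $8\pi\rho r^2\ge g\ge1$, we have $d(w^2)/d\tau\ge w^2$. Hence $w\to\infty$.

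Put $\xi=Q/u$. By (\ref{komar}), $\xi>-1$. From (\ref{uQ}) and $X\ge0$,
\begin{equation}
u\dot\xi=2g-1-\xi+X(2+\xi)\ge2g-1-\xi .
\end{equation}
The constraint reads $1+g=w^2(3+2\xi)$, and $d/d\tau=-(u/w^2)\,d/d\lambda$. Therefore
\begin{equation}
\frac{d\xi}{d\tau}\le-2(3+2\xi)+\frac{3+\xi}{w^2}.
\end{equation}
For $w^2\ge4$ and $\xi>-1$, the right-hand side is less than $-3/2$. Then $\xi\to-\infty$, which is a contradiction. Hence $r_0>0$.

\emph{There is no horizon.} By (\ref{balance}) and $h>0$, the function $e$ is bounded on $I$. So are $v$, $u$, $Q$ and $m_K$, by (\ref{first}). The product $pf=T^2p/\theta^2$ does not decrease inward, so (\ref{con}) gives
\begin{equation}
u\,(u+2m_K)\ge8\pi pfr^4\ge4\varepsilon^2r_0^4 .
\end{equation}
Thus $u\ge u_0$ on $I$, for some $u_0>0$. From (\ref{rf}) and (\ref{con}),
\begin{equation}
\frac{d}{d\lambda}\ln(rf)=\frac{u+2m_K}{fr^2}=\frac{1+g}{u}\le\frac{1+g}{u_0}.
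\end{equation}
The right-hand side is integrable on $I$, because $\int g\,d\lambda\le e/2$. So $rf$ is bounded away from zero, and $f_0>0$.

The solution therefore extends through $\lambda_0$. Since $I$ is maximal, $h(\lambda_0)=0$. This is the point $\lambda_w$ of statement (b).

\end{document}
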